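# What photoemission determines about the spin polarization of the L-gap surface states on Au(111)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between the spin polarization of the $L$-gap surface states on Au(111) and that of their photoelectrons is investigated analytically in the one-step model. The small component normal to the surface, which is masked in individual spectra, follows from six measurements at one photon energy. For spin-orbit strength $\lambda$ and wavenumber $k$ the error is of order $\lambda k^2$. No matrix element need be known, and spin-orbit coupling in the final state is included. This order is optimal for model-independent analysis: we construct surfaces with identical spectra for all set-ups whose polarizations differ by that amount. The spin direction in the vacuum tail, by contrast, is fixed exactly by the photon-energy dependence of the photoelectron spin. To first order in $\lambda$, the attainable accuracy is given for all ten planar point groups.

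## I. Introduction

Spin-orbit coupling (SOC) polarizes the electronic states at a nonmagnetic surface, and it acts again when these states are photoemitted. Separating the two effects is a basic problem of spin- and angle-resolved photoelectron spectroscopy [1]. Its standard test case is the pair of $L$-gap surface states on Au(111), whose splitting was discovered by LaShell and coworkers [2].

Henk, Ernst, and Bruno [3] computed the electron spin polarization (ESP) of these states. As a function of the azimuth $\varphi$ of the wavevector, its leading terms are

$$
\vec P=(\alpha\sin\varphi,\,-\alpha\cos\varphi,\,\beta\cos3\varphi),\tag{1}
$$

with $|\alpha|$ of 93–97% and $|\beta|$ of 1.3–1.4% at the Fermi energy. They identified set-ups that reproduce the in-plane ESP, but found $\beta$ to be out of reach. Where the outer state has $P_z=-1.3\%$ and $+1.3\%$, their photoelectrons had $+25.7\%$ and $+35.3\%$.

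The in-plane ESP has since been confirmed experimentally [4], and a later calculation gave a normal component of about 3% [5]. A threefold $P_z$ is associated with a cubic term in the effective Hamiltonian [6], and it has been observed in systems where it is large [7].

It has also become clear how strongly the photoelectron spin depends on light polarization [8,9] and photon energy [10]. In practice, contributions are sorted by symmetry, for example by their behavior under reversal of the wavevector [11]. Recently, Schumann and Henk introduced a response tensor that is calibrated by photoemission calculations [12]. Huang and Fang showed that topological invariants can be extracted without a model, although local wavefunction properties are distorted by the probe [13]. To our knowledge, no earlier work bounds the error of a symmetry-based extraction of the ESP or determines the best possible accuracy.

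We address two questions. The first is how to obtain $\beta$ when the matrix elements are unknown. The second is how much the complete set of photoemission data can reveal. For the latter we borrow ideas from nuclear physics: the $D$-state probability of the deuteron is not measurable [14], whereas its asymptotic $D/S$ ratio follows from a pole extrapolation [15].

Section II defines the model. Sections III A and III B treat the surface states and the spin-polarization effects. The reconstruction is derived in III C, its optimality in III D, and the extension to other surfaces in III E.

## II. Theoretical aspects

### A. The Au(111) surface

As in Ref. [3], we consider the unreconstructed surface, with $z$ pointing into the bulk and $x$ along $\overline\Gamma$–$\overline{\rm K}$. The point group $C_{3v}$ contains the reflection $x\to-x$. The in-plane wavevector is $\vec k=k\hat k$, and we write

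$$
\hat k=(\cos\varphi,\sin\varphi,0),\qquad \hat t=(\sin\varphi,-\cos\varphi,0).
$$

The point group and time reversal generate a group $\mathcal G$ of twelve operations. An operation $g$ maps $\vec k$ to $g\vec k$ and a spin $\vec P$ to $R_g\vec P$. For spatial operations $R_g=(\det g)\,g$. For time reversal $g\vec k=-\vec k$ and $R_g=-1$.

### B. Initial states

In Hartree units the Hamiltonian is

$$
H=\tfrac12\vec\pi^{\,2}+V,\qquad \vec\pi=\vec p-\lambda\vec{\mathcal A},\qquad \mathcal A_i=\sum_aA_{ia}(\vec r)\,\sigma_a .\tag{2}
$$

The real functions $V$ and $A_{ia}$ are smooth in $\vec r$ and $\lambda$, bounded together with their derivatives, and laterally periodic. They respect $C_{3v}$ and vanish in the vacuum, $z\le z_0$. Otherwise they are unknown.

The parameter $0\le\lambda\le1$ scales the SOC, with $\lambda=1$ for the real surface. The Pauli Hamiltonian with potential $V_0$ is the special case $\vec{\mathcal A}=\nabla V_0\times\vec\sigma/4c^2$, $V=V_0-\lambda^2\vec{\mathcal A}^2/2$ [16].

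Two properties of the $L$-gap states are assumed.

(i) At $\vec k=0$ there is an isolated twofold level for all $\lambda$. At $\lambda=0$ it consists of one orbital $u_0$ with either spin.

(ii) For small $k$ its splitting is at least a constant times $\lambda k$.

The ESP of a state $\Psi$ is

$$
\vec P=\frac{\int w\,\Psi^\dagger\vec\sigma\,\Psi}{\int w\,\Psi^\dagger\Psi},\tag{3}
$$

where $w\ge0$ is a bounded weight with the symmetry of the surface, positive on some open set. The total ESP has $w=1$. Restricting $w$ to the outermost atomic spheres gives the quantity quoted in Ref. [3].

### C. Photoemission

In the one-step model [17], a state of energy $E$ and light of frequency $\omega$ produce the outgoing wave

$$
\delta\Psi=(E+\omega-H-\Sigma)^{-1}D\Psi,\qquad D=\Phi+\tfrac12(\vec a\cdot\vec\pi+\vec\pi\cdot\vec a).\tag{4}
$$

The potentials $\Phi$ and $\vec a$ of the light are laterally periodic, and bounded in the crystal. In the vacuum, $\vec a$ is constant and $\Phi$ is linear in $z$. The optical potential $\Sigma$ is a bounded, laterally periodic scalar that vanishes in the vacuum. It obeys $\mathrm{Im}\,\Sigma\le0$, and at photoelectron energies $\mathrm{Im}\,\Sigma$ stays below a negative constant deep in the bulk. No point-group symmetry is required of $\Phi$, $\vec a$, or $\Sigma$.

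In the vacuum, $\delta\Psi$ contains the beam $c\,e^{i\vec k\cdot\vec r-i\kappa z}$ with $\kappa^2=2(E+\omega)-k^2$. The spinor $c$ gives the intensity $I\propto c^\dagger c$ and the photoelectron ESP $\vec Q=c^\dagger\vec\sigma c/c^\dagger c$. We assume:

(iii) The final energy is not at a beam threshold, and the normal-emission intensity of the doublet is nonzero for all $\lambda$.

This calls for a field component normal to the surface. It excludes pure s-polarization.

The linear map from the source $D\Psi$ to $c$ depends smoothly on $\vec k$, $\lambda$, and the final energy. To see this, restrict eq. (4) to $z>z_0$ and impose the exact radiation condition for each beam at $z_0$. Because of the absorption in the bulk, this is a Fredholm problem of index zero, and its coefficients are smooth away from thresholds. For a homogeneous solution, the emitted and absorbed fluxes are nonnegative and add up to zero. The solution therefore vanishes in the bulk, and by unique continuation everywhere. Hence the inverse exists and is smooth.

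## III. Discussion and results

Throughout, $k$ is small unless stated otherwise. All $O$ terms are uniform in $\varphi$ and in $0<\lambda\le1$.

### A. The Rashba doublet

Let $\Pi(\vec k,\lambda)$ project onto the doublet. We transport $u_0\chi$, with $\chi$ a Pauli spinor, along the straight line from $(0,0)$ to $(\vec k,\lambda)$, using Kato's equation $\dot B=[\dot\Pi,\Pi]B$ [18]. This defines a smooth isometry $B(\vec k,\lambda)$ from Pauli spinors onto the doublet, with exponentially localized images.

The construction respects $\mathcal G$. At $\lambda=0$ it gives $B\chi=u_{\vec k}\chi$, where $u_{\vec k}$ is the spinless surface state. Therefore

$$
B^\dagger HB=\varepsilon+\lambda\,\vec h\cdot\vec\sigma,\qquad \vec h(g\vec k)=R_g\vec h(\vec k),\tag{5}
$$

with smooth $\vec h$.

Time reversal makes $\vec h$ odd in $\vec k$. The only linear term allowed by $C_{3v}$ is $\gamma k\hat t$, and the lowest term of $h_z$ is proportional to $k^3\cos3\varphi$ [6]. By (ii), $\gamma\neq0$. Thus $\vec n=\vec h/|\vec h|$ obeys

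$$
\vec n=\pm\hat t+O(k^2),\qquad n_z=b(\lambda)\,k^2\cos3\varphi+O(k^4),\tag{6}
$$

where $b(\lambda)=b(0)+O(\lambda)$. The two surface states are $\Psi_\nu=B\chi_\nu$, with $\vec n\cdot\vec\sigma\,\chi_\nu=\nu\chi_\nu$ and $\nu=\pm1$.

### B. Spin-polarization effects

The initial state and the photoelectron can be treated together. In both cases a smooth linear map $X(\vec k,\lambda)$ acts on $\chi_\nu$, and $X$ does not act on the spin at $\lambda=0$.

For eq. (3), $X=\sqrt w\,B$. For photoemission, $X$ is the matrix that maps $\chi$ to $c$. Its final energy is a parameter that has the same value at all points $g\vec k$.

Write $X^\dagger X=t+\vec v\cdot\vec\sigma$ and $X^\dagger\sigma_aX=s_a+\sum_bT_{ab}\sigma_b$. The intensity and the spin signal $\vec J$, which is intensity times polarization, are then

$$
I=t+\nu\,\vec v\cdot\vec n,\qquad \vec J=\vec s+\nu\,T\vec n .\tag{7}
$$

The quantities $t$, $\vec v$, $\vec s$, and $T$ are smooth. At $\lambda=0$ one has $\vec v=\vec s=0$ and $T=t\mathbf 1$. Partially polarized light gives a sum of such expressions, which has the same properties.

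At $\lambda=0$, let $X^\dagger X=t_0$ and $X^\dagger\partial_\lambda X=y_0+\vec y\cdot\vec\sigma$. The algebra of Pauli matrices gives, up to $O(\lambda^2)$,

$$
\begin{aligned}
I&=t_0+2\lambda\,(\mathrm{Re}\,y_0+\nu\,\mathrm{Re}\,\vec y\cdot\vec n),\\
\vec J&=\nu\,(t_0+2\lambda\,\mathrm{Re}\,y_0)\,\vec n+2\lambda\,(\mathrm{Re}\,\vec y-\nu\,\mathrm{Im}\,\vec y\times\vec n).
\end{aligned}\tag{8}
$$

The real part of $\vec y$ generates spin polarization, and the imaginary part rotates the spin. Both produce errors of order $\lambda$, while the signal $\beta$ is of order $k^2$.

This explains the difficulty met in Ref. [3]. For a light field $\vec e$, the matrix $X$ at $\vec k=0$ is a combination of $e_z$ and $e_x\sigma_y-e_y\sigma_x$ [8]. With $e_y=0$ it preserves a spin along $y$. However, $C_{3v}$ also allows a term $k_xe_x\sigma_x$. This tilts the spin out of the plane by an amount of order $\lambda k$, with the same sign at $\pm k_x$. Relative to $\beta$, that error grows as $\lambda/k$.

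### C. Probing the spin polarization

#### 1. Symmetrized spin signal

Keep the sample and the light fixed, record one band at the points $g\vec k$, and form

$$
\bar{\vec Q}(\vec k)=\frac{\sum_{g\in\mathcal G}I(g\vec k)\,R_g^{-1}\vec Q(g\vec k)}{\sum_{g\in\mathcal G}I(g\vec k)} .\tag{9}
$$

The weighting with intensities is essential, since only eq. (7) is linear in $\vec n$.

**Result 1.** *Under (i)–(iii), for either band and every azimuth,*

$$
\bar Q_z-P_z=O(\lambda k^2),\qquad \hat k\cdot(\bar{\vec Q}-\vec P)=O(\lambda k^2),\qquad |\bar{\vec Q}|-|\vec P|=O(\lambda^2).\tag{10}
$$

*Proof.* Since $\vec n(g\vec k)=R_g\vec n(\vec k)$, the group averages $\bar I$ and $\bar{\vec J}$ again have the form (7). The coefficients are now the averages of $t(g\vec k)$, $R_g^{-1}\vec v(g\vec k)$, $R_g^{-1}\vec s(g\vec k)$, and $R_g^{-1}T(g\vec k)R_g$. These are smooth and covariant under $\mathcal G$, whatever the illumination.

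The vectors $\bar{\vec v}$ and $\bar{\vec s}$ transform like $\vec h$. The matrix $\bar T$ is even in $\vec k$, and $\bar T(0)$ commutes with every $R_g$. Since $\bar{\vec v}$, $\bar{\vec s}$, and $\bar T-\bar t\mathbf 1$ vanish at $\lambda=0$, Taylor's theorem gives

$$
\begin{aligned}
\bar{\vec v}&=O(\lambda k),\qquad \bar{\vec s}=\lambda\,[\,s_1k\,\hat t+O(k^3)\,],\\
\bar T-\bar t\,\mathbf 1&=\lambda\,[\,\mathrm{diag}(d,d,d')+O(k^2)\,].
\end{aligned}\tag{11}
$$

By eq. (6), both $\hat t$ and $\mathrm{diag}(d,d,d')\,\vec n$ are parallel to $\vec n$ up to $O(k^2)$. By (iii), $\bar I$ is bounded away from zero. Consequently,

$$
\bar{\vec J}/\bar I=[\nu+O(\lambda)]\,\vec n+O(\lambda k^2).\tag{12}
$$

The normal and radial components of $\vec n$ are $O(k^2)$. Those of $\bar{\vec J}/\bar I$ therefore equal those of $\nu\vec n$ up to $O(\lambda k^2)$.

Further, eq. (8) gives $\nu\,\vec n\cdot\vec J=I+O(\lambda^2)$, and averaging preserves this relation. Together with $|\bar{\vec J}|\le\bar I$, it implies $|\bar{\vec J}|/\bar I=1-O(\lambda^2)$.

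These statements hold for photoemission, where $\bar{\vec J}/\bar I=\bar{\vec Q}$. They also hold for $X=\sqrt w\,B$, where averaging changes nothing and $\bar{\vec J}/\bar I=\vec P$. Subtraction yields eq. (10). ∎

#### 2. $\overline\Gamma$–$\overline{\rm K}$

Along $\overline\Gamma$–$\overline{\rm K}$ the twelve points coincide in pairs, at $\varphi_j=j\cdot60^\circ$. With $\beta=P_z(\varphi=0)$, Result 1 becomes

$$
\boxed{\;\beta=\frac{\sum_{j=0}^{5}(-1)^j\,I_j\,Q_{z,j}}{\sum_{j=0}^{5}I_j}+O(\lambda k^2)\;}\tag{13}
$$

One photon energy and one spin axis suffice, and the surface need not be modified. If $b(0)\ne0$, the relative error for weak SOC is $O(\lambda)$, uniformly as $k\to0$.

Equation (13) also suppresses instrumental errors. At the six points, symmetry forces $\vec n=n_t\hat t+(-1)^jn_z\hat z$, with $n_t$ and $n_z$ independent of $j$. Consider any spurious signal $F(\vec k)+\vec K(\vec k)\cdot\vec n$ with smooth $F$ and $\vec K$. Up to $O(k^2)$, it is a trigonometric polynomial of degree at most two in $\varphi_j$, which the alternating sum annihilates. A smooth tilt or false asymmetry of the spin analyzer, of size $\delta$, therefore contributes only $O(\delta k^2)$.

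Fewer points on the circle cannot achieve this cancellation with fixed weights. The weights must annihilate $e^{il\varphi}$ for $l=-2,\dots,2$. For five or fewer distinct points this Vandermonde system has only the zero solution.

#### 3. Photon-energy dependence

We now drop the restriction to small $k$, and use neither symmetry nor weak SOC. In the vacuum, the specular Fourier component of a surface state is $C\,e^{i\vec k\cdot\vec r+\kappa_0z}$, with $\kappa_0^2=k^2-2E>0$. For $C\ne0$, the ESP of this tail is $\vec P_{\rm vac}=C^\dagger\vec\sigma C/C^\dagger C$.

Take p-polarized light. Describe its normal field by $\Phi$, normalized to $\Phi=z$ in the vacuum, and its tangential field by $\vec a(z)$. We require two properties.

- *Causality.* $\Sigma$, $\Phi$, and $\vec a$ are analytic for $\mathrm{Im}\,\omega>0$, with $\mathrm{Im}\,\Sigma\le0$, and continuous up to the measured frequencies.
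- *Metallic screening.* As $\omega\to i0$, $\Phi$ remains bounded in the crystal and the tangential electric field vanishes, $\omega\vec a\to0$.

The Fresnel fields of a metal have both properties.

**Result 2.** *The photoelectron ESP on any interval of photon energies above threshold determines $\vec P_{\rm vac}$ exactly. The function $\zeta=(Q_x+iQ_y)/(1+Q_z)$ continues meromorphically to $\mathrm{Im}\,\omega>0$, and*

$$
\lim_{\omega\to i0}\zeta(\omega)=\frac{P_{{\rm vac},x}+iP_{{\rm vac},y}}{1+P_{{\rm vac},z}} .\tag{14}
$$

*Proof.* In the vacuum, the specular component of eq. (4) reads

$$
\left(\omega-\tfrac12\kappa_0^2+\tfrac12\partial_z^2\right)\delta\psi=(z+\vec a\cdot\vec k)\,Ce^{\kappa_0z}.
$$

For $\mathrm{Im}\,\omega>0$, its decaying solution is

$$
\delta\psi=\left(\frac{z+\vec a\cdot\vec k}{\omega}-\frac{\kappa_0}{\omega^2}\right)Ce^{\kappa_0z}+c(\omega)\,e^{-i\kappa z},\tag{15}
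$$

with $\kappa^2=2\omega-\kappa_0^2$ and $\mathrm{Im}\,\kappa>0$. The resolvent in eq. (4) is analytic in this half-plane, and hence so is $c$. By Section II C, $c$ is continuous up to the real axis away from thresholds, where $c_\downarrow/c_\uparrow=\zeta$.

Because $\mathrm{Im}\,\Sigma\le0$, the norm of the resolvent is at most $1/\mathrm{Im}\,\omega$. On the imaginary axis, $\|D\Psi\|=o(1/|\omega|)$. Thus $\omega^2\delta\Psi\to0$ in norm. Multiplying eq. (15) by $\omega^2$ and using $\kappa\to i\kappa_0$, we obtain

$$
\omega^2c(\omega)\to\kappa_0\,C ,
$$

which is eq. (14).

Finally, let two surfaces have the same $\vec Q$ on an interval. The analytic function $c_\uparrow c'_\downarrow-c_\downarrow c'_\uparrow$ then has zero boundary values there, and vanishes identically by Schwarz reflection. Multiplying it by $\omega^4$ and taking $\omega\to i0$ shows that $C$ and $C'$ are parallel. ∎

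This is a soft-photon theorem in the spirit of Low [19]. It requires no measurement of absolute intensities or phases. Analytic continuation amplifies noise, however, and we claim uniqueness only.

If $C\neq0$ at $\overline\Gamma$ for all $\lambda$, eq. (12) also applies to the map from $\chi$ to the specular component of $B\chi$ at $z_0$. Then $P_{{\rm vac},z}=P_z+O(\lambda k^2)$.

### D. Limits of photoemission

#### 1. Surfaces with identical spectra

One might hope to remove the remaining error in eq. (13) with more photon energies or light polarizations. To show that this fails, we use the local SU(2) covariance of eq. (2) [16]. From here on, $w=1$.

Let $\vec\theta(\vec r)$ be smooth, laterally periodic, and confined to a slab inside the crystal. Let $\vec\theta(g\vec r)=R_g\vec\theta(\vec r)$ for all $g$ in $C_{3v}$, and set

$$
U=\exp\left(-\tfrac i2\lambda\,\vec\theta\cdot\vec\sigma\right).
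$$

Then $H'=UHU^\dagger$ is again of the form (2), with the same $V$ and

$$
\vec{\mathcal A}'=U\vec{\mathcal A}U^\dagger+\frac i\lambda\,U\nabla U^\dagger .\tag{16}
$$

This field is smooth also at $\lambda=0$. The new surface has the same symmetry and the same bands, and it satisfies (i)–(iii).

Since $U$ commutes with $\Sigma$, $\Phi$, and $\vec a$, one has $\Psi'=U\Psi$ and $\delta\Psi'=U\delta\Psi$. In the vacuum $U=1$. *The two surfaces therefore give exactly the same $I$ and $\vec Q$, for every wavevector, photon energy, and light field.* They also have the same $\vec P_{\rm vac}$, in accord with Result 2.

Their initial-state ESPs differ, however. The new one follows from $X=UB$ and

$$
U^\dagger\vec\sigma U=\vec\sigma+\lambda\,\vec\theta\times\vec\sigma+\tfrac12\lambda^2\,\vec\theta\times(\vec\theta\times\vec\sigma)+O(\lambda^3).\tag{17}
$$

To first order,

$$
\vec P'-\vec P=\nu\lambda\,\langle\vec\theta\rangle_{\vec k}\times\vec n+O(\lambda^2),\qquad \langle\vec\theta\rangle_{\vec k}=\int\vec\theta\,|u_{\vec k}|^2 .\tag{18}
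$$

#### 2. $\overline\Gamma$–$\overline{\rm K}$

The density of the spinless state is even in $\vec k$, so that

$$
|u_{\vec k}|^2=\varrho_0+k^2\varrho_2+k^2\,\mathrm{Re}\left(e^{2i\varphi}q^*\right)+O(k^4).\tag{19}
$$

The function $q(\vec r)$ describes how the density depends on the direction of $\vec k$.

It is nonzero for any weak corrugation $\sum_{\vec G\ne0}v_{\vec G}(z)e^{i\vec G\cdot\vec r}$ of a flat potential. Indeed, let $H_z$ be the flat Hamiltonian, $u$ its surface state with energy $E_0$, and $S(x)=(E_0-H_z-x)^{-1}$. To first order in the corrugation, the Fourier coefficient of the density is

$$
u\left[S\left(\tfrac12G^2+\vec k\cdot\vec G\right)+S\left(\tfrac12G^2-\vec k\cdot\vec G\right)\right]v_{\vec G}\,u .
$$

Its quadratic term is $2(\vec k\cdot\vec G)^2\,u\,S(G^2/2)^3v_{\vec G}u$. This is anisotropic and nonzero whenever $v_{\vec G}\neq0$.

**Result 3.** *Suppose that $q$ does not vanish identically in the crystal. Then there is a surface with identical photoemission data for which*

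$$
|\beta'-\beta|=\lambda k^2\,[\,c_\theta+O(\lambda+k^2)\,],\qquad c_\theta>0 .\tag{20}
$$

*Any rule that infers $\beta$ from the data errs by at least half this amount for one of the two surfaces. The order of the error in eq. (13) is therefore optimal in the class (2).*

*Proof.* Choose $\theta_z=0$ and $\theta_x+i\theta_y=f(z)\,q^*$. Here $f\ge0$ is a smooth cutoff inside the crystal with $fq\not\equiv0$.

Under a rotation by $120^\circ$, $q$ acquires the factor $e^{4\pi i/3}$, so $q^*$ acquires $e^{2\pi i/3}$. Under $x\to-x$, $q$ becomes $q^*$. Hence $\vec\theta$ transforms as required.

By threefold symmetry, the integrals of $fq^*\varrho_0$, $fq^*\varrho_2$, and $fq^{*2}$ vanish. Equation (19) then gives

$$
\langle\theta_x+i\theta_y\rangle_{\vec k}=c_\theta\,k^2e^{-2i\varphi}+O(k^4),\qquad c_\theta=\tfrac12\int f|q|^2 .
$$

It follows that $(\langle\vec\theta\rangle_{\vec k}\times\hat t)_z=-c_\theta k^2\cos3\varphi+O(k^4)$.

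The remainder in eq. (18) is $\lambda^2$ times an expression of the form $\vec s+\nu T\vec n$ with smooth covariant coefficients. As in eq. (11), its $z$ component is $O(\lambda^2k^2)$. Setting $\varphi=0$ gives eq. (20). ∎

#### 3. $\overline\Gamma$–$\overline{\rm M}$

Along $\overline\Gamma$–$\overline{\rm M}$, both $\vec n$ and $\vec P$ lie on the $x$ axis, and $1-|\alpha|=O(\lambda^2)$. Take any nonzero admissible $\vec\theta$, and consider the two surfaces generated by $\pm\vec\theta$. The odd orders of eq. (17) cancel in their mean, which leaves

$$
\tfrac12\left(|\alpha_+|+|\alpha_-|\right)-|\alpha|=-\tfrac12\lambda^2\,\langle\theta_y^2+\theta_z^2\rangle_{\vec k}+O(\lambda^3).\tag{21}
$$

The coefficient is nonzero, because a field with threefold symmetry cannot point along $x$ everywhere. Hence the depolarization $1-|\alpha|$ is undetermined already at its leading order, and the last bound in eq. (10) is optimal as well.

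Park and Louie showed that a single spectrum cannot give the degree of polarization, since fully polarized light and a nondegenerate level yield $|\vec Q|=1$ [8]. Equation (21) extends this to every combination of spectra.

### E. Other point groups

For the other planar point groups we keep (i)–(iii) and work to first order in $\lambda$. Measure both bands at the same $\vec k$ and the same final energy, and form

$$
\vec\Delta=\frac{\bar{\vec J}_+-\bar{\vec J}_-}{\bar I_++\bar I_-}.
$$

By eq. (8), the spin-generating term $\mathrm{Re}\,\vec y$ drops out. In the initial state this term is absent, because $B^\dagger B=1$. Only rotations remain:

$$
\vec\Delta-\vec P_+=\lambda\,\vec\Theta(\vec k)\times\vec n+O(\lambda^2).\tag{22}
$$

After group averaging, $\vec\Theta$ is a smooth axial vector field that is covariant under the point group and even in $\vec k$. The first-order error is therefore $O(\lambda k^m)$, where $m$ is the lowest degree of a polynomial field $\vec p$ with these properties:

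| Point group | Lowest field $\vec p$ | $m$ |
|---|---|---|
| $C_1$, $C_s$, $C_2$, $C_3$, $C_4$, $C_6$ | a constant invariant axial vector | 0 |
| $C_{2v}$ | $\hat z\,k^2\sin2\varphi$ | 2 |
| $C_{3v}$ | $k^2(\cos2\varphi,-\sin2\varphi,0)$ | 2 |
| $C_{4v}$ | $\hat z\,k^4\sin4\varphi$ | 4 |
| $C_{6v}$ | $\hat z\,k^6\sin6\varphi$ | 6 |

For $C_{2v}$, $C_{4v}$, and $C_{6v}$, evenness and the twofold axis eliminate the in-plane components. The mirror planes then fix the lowest harmonic of the normal component.

These orders are again optimal. Let $\varrho^{(m)}(\vec r,\varphi)$ be the coefficient of $k^m$ in $|u_{\vec k}|^2$, and define

$$
\vec W(\vec r)=\oint\vec p(\hat k)\,\varrho^{(m)}\,d\varphi .
$$

Suppose that $\vec W\not\equiv0$ in the crystal. This is automatic for $m=0$ and generalizes the condition on $q$. The choice $\vec\theta=f\vec W$ is admissible, and the projection of the $k^m$ term of $\langle\vec\theta\rangle_{\vec k}$ onto $\vec p$ equals $\int f|\vec W|^2>0$.

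For $C_{3v}$ the conclusion is Result 3. In the other cases this term has a fixed axis, whereas $\vec n$ sweeps out a plane by (ii). Equation (18) thus gives a change of order $\lambda k^m$ with unchanged spectra.

## IV. Concluding remarks

The normal component of the $L$-gap spin polarization can be separated from the much larger polarization generated in photoemission. Equation (13) does so on the clean surface with a single light source, and its error has the smallest order that a model-independent analysis can reach. The spin direction outside the crystal is determined exactly. The degree of polarization inside it is not determined beyond $|\vec P|=1-O(\lambda^2)$.

Two limitations should be noted. First, the constants in eq. (10) depend on the final state, and we have not evaluated them. For gold the SOC is not weak, so the residual error may be a sizable fraction of $\beta$. The variation of eq. (13) with photon energy provides an experimental lower bound on that error. Since $b(0)$ does not depend on the overall SOC strength, the weakly split states on Ag(111) and Cu(111) [20] are favorable test cases.

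Second, the lower bounds concern the class (2) with the minimal coupling (4), which omits the Zeeman term and other small relativistic couplings to the light. The field (16) is in general not of the Pauli form. A calculation that supplies the microscopic SOC may therefore improve on eq. (13), but the improvement then rests on that additional input.
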